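\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Isometries are hyperreflexive with constant less than $1.634$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa=1.6336\ldots$ be the positive solution of $\kappa-1/\kappa=\arctan\kappa$. We show that every isometry on a Hilbert space is hyperreflexive with distance constant at most $\kappa$, improving the bound $95$ of Fuller and Kennedy. The same bound holds for every weak-$*$ closed subspace of the algebra generated by countably many commuting isometries. In this generality it is optimal: there is a commuting pair of isometries with distance constant exactly $\kappa$.
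\end{abstract}

\maketitle

\section{Introduction and preliminaries}

For a family $\cV$ of operators on a Hilbert space $\cH$, let $\W(\cV)$ denote the weakly closed unital algebra that it generates. This paper concerns the case where $\cV$ consists of one isometry, or of several commuting isometries, and asks how accurately the invariant subspaces of $\cV$ measure the distance to $\W(\cV)$.

For a weak-$*$ closed subspace $\cS$ of $\mathrm{B}(\cH)$ and an operator $T$, put
\[
\beta(T,\cS)=\sup\{|\langle Tx,y\rangle| : \|x\|,\|y\|\leq1,\ y\perp\cS x\}.
\]
When $\cS$ is a unital algebra, this is the supremum of $\|P^{\perp}TP\|$ over its invariant projections $P$. One always has $\beta(T,\cS)\leq\dist(T,\cS)$. The space $\cS$ is \emph{reflexive} if $\beta(\cdot,\cS)$ vanishes only on $\cS$, and in that case it is weakly closed. It is \emph{hyperreflexive} if
\[
\dist(T,\cS)\leq C\,\beta(T,\cS),\quad T\in\mathrm{B}(\cH),
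\]
for some $C$, and the least such $C$ is its \emph{distance constant}. These terms are applied to a family $\cV$ by way of $\W(\cV)$.

The subject began with Arveson's distance formula for nest algebras \cite{Arv75}. Rosenoer \cite{Ros82} proved that abelian von Neumann algebras have distance constant at most $2$. Davidson \cite{Dav87} obtained the bound $19$ for the unilateral shift, and $39$ for the unital weak-$*$ closed algebras of analytic Toeplitz operators. Kli\'s and Ptak \cite{KP05} lowered the bound for the shift to $13$, and showed that quasinormal operators are hyperreflexive. The reflexivity of commuting isometries is due to Bercovici \cite{Ber94} (see also \cite{LM97}).

Fuller and Kennedy \cite{FK13} proved that $n$ isometries with pairwise orthogonal ranges are always hyperreflexive, with constant at most $95$ when $n=1$ and at most $6$ when $n\geq2$. The classical case thus has by far the weaker estimate. One reason is that Bercovici's criterion \cite{Ber98}, which gives the constant $3$ for algebras of approximately infinite multiplicity, is not available for the shift.

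We improve the case $n=1$ of their theorem. Throughout, $\kappa$ denotes the unique positive solution of
\begin{equation}\label{eq:kappa}
\kappa-\frac1\kappa=\arctan\kappa .
\end{equation}
It satisfies $1.6336<\kappa<1.6337$.

\begin{thm}\label{thm:main}
Every isometry is hyperreflexive with distance constant at most $\kappa$. More generally, if $\cV$ is a countable commuting family of isometries, then every weak-$*$ closed subspace of $\W(\cV)$ is hyperreflexive with distance constant at most $\kappa$. There is a commuting pair of isometries whose distance constant is exactly $\kappa$.
\end{thm}

We do not determine the best constant for a single isometry. It lies between $\sqrt{3/2}$ and $\kappa$, because the $3\times3$ diagonal matrices are generated by a unitary and have distance constant $\sqrt{3/2}$ \cite{DO94}. The noncommuting case $n\geq2$ of \cite{FK13} is not considered here.

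Several ingredients of the proof have precedents. Correcting a vector functional by vectors that escape to infinity is the method of \cite{Ber98}, and the iteration in Lemma \ref{lem:exact} is standard in dual algebra theory \cite{BFP85}. Averaging an operator to a Toeplitz operator is used in \cite{Arv75,Dav87}. Replacing a Gaussian variable by a nonlinear function with the same linear part is familiar from work on Grothendieck's inequality, such as \cite{Rie74}.

Three sections follow. Section \ref{sec:vector} estimates $\langle Tx,y\rangle$ for an arbitrary pair of vectors. Section \ref{sec:gauss} proves the Gaussian inequality from which $\kappa$ arises. Section \ref{sec:main} combines the two and constructs the extremal pair.

\section{A vector estimate for commuting isometries}\label{sec:vector}

In this section $\cV$ is a countable commuting family of isometries on a separable space $\cH$. We start from It\^o's theorem that $\cV$ extends to a commuting family of unitaries on a space $\cK\supseteq\cH$ \cite[Section I.6]{NFBK10}. We may assume that the spaces $w^*\cH$, where $w$ runs over the finite products of these unitaries, have dense union. Then $\cK$ is separable.

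Write $\cK=\int_\Omega^\oplus\cK_z\,d\mu(z)$, with $\mu$ a probability measure and $\cK_z\neq0$, in such a way that the unitaries generate the von Neumann algebra $L^\infty(\mu)$. For $x,y\in\cK$, let $x\cdot y\in L^1(\mu)$ be the function $\langle x(z),y(z)\rangle$. An operator on $\cH$ is extended to $\cK$ by zero on $\cH^\perp$.

Let $\cA=\{f\in L^\infty(\mu): f\cH\subseteq\cH\}$. Restriction to $\cH$ is weak-$*$ continuous on $\cA$, and it is isometric because $\|fw^*x\|=\|fx\|$. By the Krein--Smulian theorem it identifies $\cA$, with its weak-$*$ topology, with a weak-$*$ closed algebra on $\cH$ containing $\cV$. For $\psi\in L^1(\mu)$, let $\|\psi\|_*$ be the norm of the functional $f\mapsto\int f\psi\,d\mu$ on $\cA$. By duality, this is the $L^1$ distance from $\psi$ to the preannihilator of $\cA$.

Let $\cI$ be the semigroup of unimodular functions in $\cA$. It is directed by divisibility, and $w\to\infty$ refers to this ordering.

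\begin{lem}\label{lem:sigma}
There is a measurable set $\Sigma$ with $\chi_\Sigma\cK\subseteq\cH$ such that $\|w\psi\|_*\to0$ as $w\to\infty$, for every $\psi\in L^1(\mu)$ vanishing on $\Sigma$. Moreover, $\dist(wx,\cH)\to0$ for every $x\in\cK$.
\end{lem}

\begin{proof}
The spaces $\bar w\cH$ increase and have dense union, which gives the last assertion. The spaces $w\cH$ decrease to a space $\cH_0$ which reduces $\cI$, and hence reduces $L^\infty(\mu)$. Let $\Sigma$ be the set where the fibre of $\cH_0$ equals $\cK_z$.

A function $\psi\in L^1(\mu)$ vanishing on $\Sigma$ has the form $x\cdot y$ with $y\perp\cH_0$. By approximation we may suppose that $x\in\bar w_0\cH$ for some $w_0\in\cI$. For $v\in\cI$ we then have $\cA w_0vx\subseteq v\cH$, so
\[
\|w_0v\,(x\cdot y)\|_*\leq\|x\|\,\|P_{v\cH}y\|\to0\quad\text{as }v\to\infty.\qedhere
\]
\end{proof}

We next describe a random perturbation of two vectors which subtracts a prescribed function from their product. Fix a measurable field $e$ of unit vectors, once and for all. Let $x\in\cH$, $y\in\cK$, $\psi\in L^1(\mu)$ and $\varepsilon>0$ be given, and put $a=x\cdot e$ and $b=y\cdot e$. For scalar functions $\xi$ and $\eta$,
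\[
(x+\xi e)\cdot(y+\eta e)=x\cdot y+\xi\bar b+(a+\xi)\bar\eta .
\]

\emph{On $\Sigma$.} Where $\psi=0$ we make no perturbation. Elsewhere choose measurable functions $p,q$ with $|p|=|q|=|\psi|^{1/2}$ and $p\bar q=-\psi$, such that $c=(p\bar b+a\bar q)/\psi$ is real. The last condition can be met by multiplying $p$ and $q$ by a common unimodular factor, since $\operatorname{Im}c$ is a real-linear function of that factor. The equation $\tau^2=c\tau+1$ has two real roots of opposite signs. So there is a measurable choice $\tau(z,s)$ of a root, for $s\in[0,1]$, with $\int\tau\,ds=0$, and then $\int\tau^2\,ds=1$. Put $\xi^s=\tau p$ and $\eta^s=\tau q$, extended by zero off $\Sigma$. These functions have mean zero in $s$, and on $\Sigma$ they satisfy $\xi^s\bar b+(a+\xi^s)\overline{\eta^s}=-\psi$ and
\begin{equation}\label{eq:on}
\int|\xi^s|^2\,ds=\int|\eta^s|^2\,ds=|\psi|,\qquad\int\xi^s\overline{\eta^s}\,ds=-\psi .
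\end{equation}

\emph{Off $\Sigma$.} Put $d=((1+\varepsilon)|a|^2+|\psi|+\varepsilon)^{1/2}$ and $\alpha=a/d$. For $\lambda\in\T$, let
\[
\xi(\lambda)=\frac{d(1-|\alpha|^2)\lambda}{1+\bar\alpha\lambda}=\sum_{j\geq1}\xi_j\lambda^j,\qquad
\eta(\lambda)=-\frac{\bar\psi}{d}\,\frac{\lambda}{1+\bar\alpha\lambda}=\sum_{j\geq1}\eta_j\lambda^j .
\]
Since $a+\xi(\lambda)=d(\alpha+\lambda)/(1+\bar\alpha\lambda)$, we have
\[
\xi(\lambda)\bar b+(a+\xi(\lambda))\overline{\eta(\lambda)}
=\xi(\lambda)\bar b-\frac{\psi}{1+\bar\alpha\lambda}
=-\psi+\sum_{j\geq1}\rho_j\lambda^j
\]
for certain functions $\rho_j$. Extend $\xi_j,\eta_j,\rho_j$ by zero on $\Sigma$. Because $\|\alpha\|_\infty<1$, the norms $\|\xi_j\|_2$, $\|\eta_j\|_2$ and $\|\rho_j\|_1$ decay geometrically. Summing geometric series gives, off $\Sigma$,
\begin{equation}\label{eq:off}
\sum_j|\xi_j|^2=d^2-|a|^2,\quad
\sum_j|\eta_j|^2=\frac{|\psi|^2}{d^2-|a|^2}\leq|\psi|,\quad
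\sum_j\xi_j\bar\eta_j=-\psi .
\end{equation}

Now let $w\in\cI$, and let $\pi$ be a finite measurable partition of $\Omega$. Take independent uniform random variables $\zeta\in\T$ and $s_C\in[0,1]$, $C\in\pi$, and set
\begin{align*}
X&=x+\sum_{C\in\pi}\chi_C\xi^{s_C}e+\sum_{j\geq1}\zeta^jw^j\xi_je,\\
Y&=y+\sum_{C\in\pi}\chi_C\eta^{s_C}e+\sum_{j\geq1}\zeta^jw^j\eta_je .
\end{align*}
Then $\E X=x$, $\E Y=y$ and
\begin{equation}\label{eq:var}
\E\|X-x\|^2+\E\|Y-y\|^2\leq2\|\psi\|_1+\varepsilon(1+\|x\|^2).
\end{equation}
Almost surely,
\begin{equation}\label{eq:small}
\dist(X,\cH)\leq\delta(w),\qquad\|X\cdot Y-x\cdot y+\psi\|_*\leq\delta(w),
\end{equation}
where $\delta(w)=\sum_j\big(\dist(w^j\xi_je,\cH)+\|w^j\rho_j\|_*\big)$. The function $\delta$ is bounded and independent of $\pi$, and $\delta(w)\to0$ by Lemma \ref{lem:sigma}.

The first use of this construction is to show that small errors can be removed exactly.

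\begin{lem}\label{lem:exact}
Let $x\in\cH$, $y\in\cK$, $h\in L^1(\mu)$ and $t>0$, with $\|x\cdot y-h\|_*<t^2$. There are $x'\in\cH$ and $y'\in\cK$, within distance $3t$ of $x$ and $y$ respectively, such that $\|x'\cdot y'-h\|_*=0$.
\end{lem}

\begin{proof}
Choose $\psi$ with $\|\psi\|_1<t^2$ and $\|x\cdot y-h-\psi\|_*=0$. If $\varepsilon$ is small, then by \eqref{eq:var} there is, for each $w$, a realization of $(X,Y)$ satisfying \eqref{eq:small} and $\|X-x\|,\|Y-y\|<\sqrt2\,t$. Put $x_1=P_\cH X$ and $y_1=Y$. Then
\[
\|x_1\cdot y_1-h\|_*\leq\delta(w)(1+\|y\|+\sqrt2\,t),
\]
which is less than $(t/2)^2$ for a suitable $w$. Repeat the argument with $t/2,t/4,\ldots$. The resulting vectors converge, and each moves a total distance of at most $2\sqrt2\,t$.
\end{proof}

We will also need a way of averaging over $\cI$ which treats all powers of $w$ alike.

\begin{lem}\label{lem:mean}
Let $T\in\mathrm{B}(\cK)$. There are a state $m$ on $\ell^\infty(\cI)$, vanishing on functions that tend to $0$ as $w\to\infty$, and an operator $T_\infty$ commuting with $L^\infty(\mu)$, such that
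\[
m\big(w\mapsto\langle Tw^jx,w^jy\rangle\big)=\langle T_\infty x,y\rangle,\qquad x,y\in\cK,\ j\geq1 .
\]
\end{lem}

\begin{proof}
For any state $m$, the left side defines an operator $T_j(m)$. Let $\mathcal C$ be the weak-$*$ compact convex set of states which vanish on functions tending to $0$, and for which every $T_j(m)$ commutes with $L^\infty(\mu)$.

The commutative semigroup $\cI$ has an invariant mean $m$, and we claim that $m\in\mathcal C$. Invariance shows that $m$ vanishes on functions tending to $0$, and that $T_j(m)$ commutes with $v^j$ for all $v\in\cI$. Now $\cI$ is closed under composition with automorphisms of the disc, and the $j$-th powers of these automorphisms separate the points of $\T$. By the Stone--Weierstrass theorem, $T_j(m)$ commutes with each $v\in\cI$, and hence with $L^\infty(\mu)$. This proves the claim.

The maps $w\mapsto w^k$, $k\geq1$, induce commuting continuous affine maps of $\mathcal C$ into itself. The Markov--Kakutani theorem gives a common fixed point $m$, and for it $T_j(m)=T_1(m)$ for all $j$.
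\end{proof}

The following estimate is the goal of this section.

\begin{prop}\label{prop:key}
Let $\cS$ be a weak-$*$ closed subspace of $\cA$, let $T\in\mathrm{B}(\cH)$, and put $\beta=\beta(T,\cS)$. There is $f\in L^\infty(\mu)$ such that
\[
\Big|\langle Tx,y\rangle-\int f\,(x\cdot y-h)\,d\mu\Big|
\leq\frac\beta2\big(\|x\|^2+\|y\|^2+2\|x\cdot y-h\|_1\big)
\]
whenever $x\in\cH$, $y\in\cK$, and $h\in L^1(\mu)$ annihilates $\cS$.
\end{prop}

\begin{proof}
Put $T_\pi=\sum_{C\in\pi}\chi_CT\chi_C$. Let $T_0$ be a weak-$*$ cluster point of these operators along a refining sequence of partitions generating $L^\infty(\mu)$. Then $T_0$ commutes with $L^\infty(\mu)$. Take $m$ and $T_\infty$ from Lemma \ref{lem:mean}, and let $f=(T_0e)\cdot e$ on $\Sigma$ and $f=(T_\infty e)\cdot e$ off $\Sigma$.

Construct $X$ and $Y$ with $\psi=x\cdot y-h$. By \eqref{eq:small}, Lemma \ref{lem:exact} applies to $P_\cH X$, $Y$ and $h$ whenever $t^2>\delta(w)(1+\|Y\|)$. The vectors it provides satisfy $y'\perp\cS x'$, so $|\langle Tx',y'\rangle|\leq\beta\|x'\|\|y'\|$. Since $\beta\leq\|T\|$, it follows that
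\[
|\langle TX,Y\rangle|\leq\beta\|X\|\|Y\|+2\|T\|\big(3t\|X\|+3t\|Y\|+9t^2\big).
\]
Let $t^2$ decrease to $\delta(w)(1+\|Y\|)$, take expectations, and use \eqref{eq:var}. This gives
\begin{equation}\label{eq:expect}
|\E\langle TX,Y\rangle|\leq\frac\beta2\big(\|x\|^2+\|y\|^2+2\|\psi\|_1+\varepsilon(1+\|x\|^2)\big)+o(1),
\end{equation}
where $o(1)$ is a bounded function of $w$, independent of $\pi$, that tends to $0$.

On the other hand, by independence and the orthogonality of the powers of $\zeta$,
\[
\E\langle TX,Y\rangle=\langle Tx,y\rangle+\int_0^1\langle T_\pi\xi^se,\eta^se\rangle\,ds+\sum_{j\geq1}\langle Tw^j\xi_je,w^j\eta_je\rangle .
\]
The integral is a weak-$*$ continuous function of $T_\pi$. Along a subnet on which $T_\pi\to T_0$, it tends to $-\int_\Sigma f\psi\,d\mu$, by \eqref{eq:on}. The series converges uniformly in $w$, and applying $m$ to it gives $-\int_{\Omega\setminus\Sigma}f\psi\,d\mu$, by \eqref{eq:off}. Perform these two operations in \eqref{eq:expect}, and let $\varepsilon\to0$.
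\end{proof}

\section{A Gaussian inequality}\label{sec:gauss}

In this section we estimate the right side of Proposition \ref{prop:key} for scalar Gaussian variables. Put
\[
\gamma=\frac12-\frac1{2\kappa^2(1+\kappa^2)},\qquad A=\kappa^2(1-\gamma),\qquad B=\frac1{1-\gamma}.
\]
Then $AB=\kappa^2$, and
\begin{equation}\label{eq:num}
0.4489<\gamma<0.449,\qquad A>1.4706,\qquad B>1.814 .
\end{equation}

Let $g$ and $g'$ be independent standard complex Gaussian variables, and put $r=|g|$ and $r'=|g'|$. Thus $r^2$ and $r'^2$ are exponential with mean $1$. We write $\E'$ for expectation in $g'$ alone. For $s\geq0$, let
\[
\Phi_r(s)=s^2-(s-r)_+^2=2rs-r^2+(r-s)_+^2 .
\]
For complex $v$,
\begin{equation}\label{eq:prox}
\Phi_r(|v|)=\min_{Z\in\mathbb C}\big(|Z-v|^2+2r|Z|\big),
\end{equation}
and the minimizer satisfies $|Z-v|\leq r$. This function is convex in $v$ and concave in $|v|^2$. Its tangent lines in the latter variable give
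\begin{equation}\label{eq:line}
\Phi_r(s)\leq r^2s^2/d+d-r^2,\qquad d\geq r^2 .
\end{equation}

For $\nu>0$, the derivative of $\E'\Phi_r(\nu r')$ with respect to $\nu^2$ is
\[
q_\nu(r)=\E'\min(r'^2,\,rr'/\nu).
\]
Write $(r,r')=(\varrho\sin\theta,\varrho\cos\theta)$. Then $\varrho$ and $\theta$ are independent, $\E\varrho^2=2$, $\E\varrho^4=6$, and $\theta$ has density $\sin2\theta$ on $(0,\pi/2)$. Splitting the integrals at $\theta=\arctan\nu$, we find
\begin{equation}\label{eq:arctan}
\E\Phi_r(\nu r')=\nu\arctan\nu
\end{equation}
and
\begin{align*}
D(\nu)&:=\E[r^{-2}q_\nu(r)]=\frac{\arctan\nu}{\nu}+\log(1+\nu^{-2}),\\
Q(\nu)&:=\E[q_\nu(r)]=\frac{\arctan\nu}{2\nu}+\frac1{2(1+\nu^2)},\\
U(\nu)&:=\E[r^2q_\nu(r)]=\frac{3\arctan\nu}{4\nu}+\frac{1+3\nu^2}{4(1+\nu^2)^2}.
\end{align*}
The function \eqref{eq:arctan} is concave in $\nu^2$. By \eqref{eq:kappa}, at $\nu=\kappa$ it has value $\kappa^2-1$ and slope $Q(\kappa)=\gamma$ in that variable. Hence
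\begin{equation}\label{eq:tangent}
\nu\arctan\nu\leq A-1+\gamma\nu^2 .
\end{equation}
We require the following extension of \eqref{eq:tangent}.

\begin{lem}\label{lem:dual}
For $\nu\geq0$ and $a,c\in\mathbb C$,
\[
\E\,\Phi_r\big(|\nu g'+cr-a/r|\big)\leq A-1+\gamma\nu^2+B|a|^2-2\re(a\bar c)+|c|^2 .
\]
\end{lem}

\begin{proof}
Fix $a$ and $c$, and let $\Delta(\nu)$ be the right side minus the left side. Put $v=cr-a/r$ and $F(r)=\E'\Phi_r(|\nu g'+v|)$. We use two upper bounds for $F$. First, \eqref{eq:line} gives
\begin{equation}\label{eq:first}
F(r)\leq\frac{\nu^2r^2+|a-cr^2|^2}{d}+d-r^2,\qquad d\geq r^2 .
\end{equation}
Second, for $\nu>0$,
\begin{equation}\label{eq:second}
F(r)\leq\E'\Phi_r(\nu r')+\frac{q_\nu(r)}{r^2}\,|a-cr^2|^2 .
\end{equation}
To prove \eqref{eq:second}, recall that for fixed $v$ the variable $|g'+v/\nu|^2$ is distributed as $E_0+\cdots+E_N$. Here the $E_i$ are exponential with mean $1$, $N$ is Poisson with mean $|v|^2/\nu^2$, and all are independent. The function $\phi(t)=\Phi_r(\nu\sqrt t)$ is concave, so the numbers $b_n=\E\phi(E_0+\cdots+E_n)$ have decreasing differences. Thus $b_n\leq b_0+n(b_1-b_0)$, where
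\[
b_1-b_0=\int_0^\infty t\phi'(t)e^{-t}\,dt=\nu^2q_\nu(r).
\]
Averaging over $N$ gives \eqref{eq:second}.

For several values of $\nu$ we now derive an estimate of the form
\begin{equation}\label{eq:form}
\Delta(\nu)\geq c_0+c_1|a|^2-2c_2|a||c|+c_3|c|^2 .
\end{equation}

\emph{The range $\nu\leq0.65$.} Use \eqref{eq:first} with $d=r^2+0.4$. With
\[
J=\int_0^\infty\frac{e^{-t}}{t+0.4}\,dt=1.04782\ldots,
\]
we obtain \eqref{eq:form} with $c_0=A-1.4-(1-0.4J-\gamma)\nu^2$, $c_1=B-J$, $c_2=0.4J$ and $c_3=0.4(1-0.4J)$.

\emph{The range $\nu\geq1.58$.} Use \eqref{eq:second}, \eqref{eq:tangent} and the inequality $q_\nu\leq q_{1.58}$. We obtain \eqref{eq:form} with $c_0=0$, $c_1=B-D$, $c_2=1-Q$ and $c_3=1-U$, where $D,Q,U$ are evaluated at $1.58$.

\emph{The points $\nu=1.1$ and $\nu=1.4$.} Let $r_0=0.4$ and $r_0=0.15$ respectively, and put $d=2r_0$. Use \eqref{eq:first} for $r<r_0$, and \eqref{eq:second} otherwise. We have $\E'\Phi_r(\nu r')\geq\sqrt\pi\,\nu r-r^2$ and
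\[
q_\nu(r)\geq\frac{\sqrt\pi\,r}{2\nu}-\int_0^{r^2/\nu^2}\Big(\frac{r\sqrt t}{\nu}-t\Big)dt=\frac{\sqrt\pi\,r}{2\nu}-\frac{r^4}{6\nu^4}.
\]
So the right side of \eqref{eq:second} minus that of \eqref{eq:first} is at least $l(r)+k(r)|a-cr^2|^2$, where
\[
l(r)=\sqrt\pi\,\nu r-d-\frac{\nu^2r^2}{d},\qquad k(r)=\frac{\sqrt\pi}{2\nu r}-\frac{r^2}{6\nu^4}-\frac1d .
\]
In both cases $k>0$ on $(0,r_0)$, so the term $k(r)r^4|c|^2$ may be discarded. Let $l_0$, $k_0$ and $k_1$ be the integrals of $l(r)$, $k(r)$ and $r^2k(r)$ over the event $r<r_0$. Then \eqref{eq:form} holds with
\begin{gather*}
c_0=A-1+\gamma\nu^2-\nu\arctan\nu+l_0,\\
c_1=B-D+k_0,\qquad c_2=1-Q+k_1,\qquad c_3=1-U .
\end{gather*}
The three integrals are linear combinations of $M_j=\int_0^{r_0}2r^{j+1}e^{-r^2}dr$, and
\[
M_{-1}=\sqrt\pi\operatorname{erf}(r_0),\quad M_0=1-e^{-r_0^2},\quad M_{j+2}=(1+\tfrac j2)M_j-r_0^{j+2}e^{-r_0^2}.
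\]

The values needed above are as follows, with errors less than $10^{-4}$.
\[
\begin{array}{c|ccccccc}
\nu&\nu\arctan\nu&D&Q&U&l_0&k_0&k_1\\ \hline
1.1&0.9163&1.3596&0.6049&0.8049&-0.0601&0.4256&0.0167\\
1.4&1.3308&1.0912&0.5084&0.7055&-0.0028&0.1143&0.0006\\
1.58&&0.9739&0.4615&0.6514&&&
\end{array}
\]
Together with \eqref{eq:num}, they show that \eqref{eq:form} holds with the following coefficients.
\[
\begin{array}{c|cccc}
&c_0&c_1&c_2&c_3\\ \hline
\nu\leq0.65&(0.12)^2&0.766&0.420&0.232\\
\nu=1.1&(0.19)^2&0.879&0.412&0.195\\
\nu=1.4&(0.125)^2&0.836&0.493&0.294\\
\nu\geq1.58&0&0.840&0.539&0.348
\end{array}
\]
In each row $c_1c_3>c_2^2$, and therefore $\Delta(\nu)\geq c_0$.

It remains to fill the three gaps. The function $\Delta(\nu)-\gamma\nu^2$ is concave, because $\Phi_r(|\cdot|)$ is convex. If $[\nu_0,\nu_1]$ is one of the gaps and $\nu=(1-t)\nu_0+t\nu_1$ with $0\leq t\leq1$, then
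\begin{align*}
\Delta(\nu)&\geq(1-t)\Delta(\nu_0)+t\Delta(\nu_1)-\gamma t(1-t)(\nu_1-\nu_0)^2\\
&\geq t(1-t)\Big[\big(\sqrt{\Delta(\nu_0)}+\sqrt{\Delta(\nu_1)}\big)^2-\gamma(\nu_1-\nu_0)^2\Big].
\end{align*}
The gaps have lengths $0.45$, $0.3$ and $0.18$, and the corresponding sums of square roots are at least $0.31$, $0.315$ and $0.125$. Since $\sqrt\gamma<0.68$, the bracket is positive in each case.
\end{proof}

Let $g_1,g_2,\ldots$ be independent standard complex Gaussian variables on a probability space with measure $\mathbb P$. Let $\cG$ be their closed complex linear span in $L^2(\mathbb P)$.

\begin{prop}\label{prop:gauss}
For $x,y\in\cG$ there is $Y\in y+\cG^\perp$, depending continuously on $(x,y)$, such that
\[
\E|x|^2+\E|Y|^2+2\,\E\big|x\overline Y-\E(x\bar y)\big|\leq A\,\E|x|^2+B\,\E|y|^2 .
\]
\end{prop}

\begin{proof}
Let $Y$ minimize the left side over $y+\cG^\perp$. As a function of $Y-y$, the left side is the squared norm plus a nonnegative continuous convex function. That function varies continuously with $(x,y)$, uniformly on bounded sets. Hence the minimizer exists, is unique, and depends continuously on $(x,y)$.

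If $x=0$, then $Y=y$ and the inequality is clear. Otherwise, by homogeneity, we may suppose that $x=g$ and $y=ag+bg'$, where $g,g'\in\cG$ are orthonormal and hence independent. It suffices to consider functions $Y$ of $g$ and $g'$. For these the constraint says that $Y-y$ is orthogonal to $g$ and $g'$. We must bound the constrained minimum $C$ of
\[
\E|Y|^2+2\,\E\big[r\,|Y-a/\bar g|\big].
\]
This function is continuous and convex, so there is a Lagrange multiplier $W=cg+\nu g'$, with $c,\nu\in\mathbb C$, such that $C$ is the unconstrained minimum after subtracting $2\re\langle Y-y,W\rangle$. Minimizing pointwise by \eqref{eq:prox} gives
\[
C=2\re\langle y,W\rangle-\|W\|^2+\E\,\Phi_r(|W-a/\bar g|).
\]
Given $g$, the variable $|W-a/\bar g|$ has the same distribution as $\big||\nu|g'+cr-a/r\big|$. By Lemma \ref{lem:dual},
\[
C\leq A-1+B|a|^2+2|b||\nu|-(1-\gamma)|\nu|^2\leq A-1+B(|a|^2+|b|^2).
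\]
Adding $\E|x|^2=1$ completes the proof.
\end{proof}

\section{The distance constant of commuting isometries}\label{sec:main}

In this section we prove Theorem \ref{thm:main}, beginning with the upper bound.

\begin{thm}\label{thm:upper}
Let $\cV$ be a countable commuting family of isometries. Every weak-$*$ closed subspace of $\W(\cV)$ is hyperreflexive with distance constant at most $\kappa$.
\end{thm}

\begin{proof}
Suppose first that $\cH$ is separable, and use the notation of Section \ref{sec:vector}. Let $\cS$ be a weak-$*$ closed subspace of $\cA$, let $T\in\mathrm{B}(\cH)$, and put $\beta=\beta(T,\cS)$. By duality, it is enough to show that $|\varphi(T)|\leq\kappa\beta$ for every weak-$*$ continuous functional $\varphi$ on $\mathrm{B}(\cH)$ of norm one that annihilates $\cS$.

By the singular value decomposition and a rescaling, we can write $\varphi(S)=\sum_k\langle Sx_k,y_k\rangle$, where $x_k,y_k\in\cH$ and
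\[
\sum_k\|x_k\|^2=\sqrt{B/A},\qquad\sum_k\|y_k\|^2=\sqrt{A/B}.
\]
The function $h=\sum_kx_k\cdot y_k$ annihilates $\cS$. The random vectors $x=\sum_kg_kx_k$ and $y=\sum_kg_ky_k$ take values in $\cH$, and
\[
\E\langle Tx,y\rangle=\varphi(T),\qquad\E(x\cdot y)=h .
\]

Choose measurable orthonormal bases of the fibres $\cK_z$. For almost every $z$, the coordinates $x^i(z)$ and $y^i(z)$ belong to $\cG$. Let $Y^i(z)$ be the variable that Proposition \ref{prop:gauss} assigns to this pair. It depends measurably on $z$. Summing over $i$ and integrating over $z$, we obtain a square integrable random vector $Y$ in $\cK$ with
\begin{equation}\label{eq:cost}
\E\big(\|x\|^2+\|Y\|^2+2\|x\cdot Y-h\|_1\big)\leq A\,\E\|x\|^2+B\,\E\|y\|^2=2\kappa .
\end{equation}
Every coordinate of $Y-y$ is orthogonal to $\cG$, while $x$ is linear in the $g_k$. Therefore we still have $\E\langle Tx,Y\rangle=\varphi(T)$ and $\E(x\cdot Y)=h$. With $f$ as in Proposition \ref{prop:key}, it follows that
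\[
\varphi(T)=\E\Big[\langle Tx,Y\rangle-\int f\,(x\cdot Y-h)\,d\mu\Big].
\]
That proposition and \eqref{eq:cost} now give $|\varphi(T)|\leq\kappa\beta$.

In particular $\cA$ is reflexive, so it is weakly closed and contains $\W(\cV)$. This proves the theorem for separable $\cH$.

In general, let $\cS\subseteq\W(\cV)$ be weak-$*$ closed, and let $\varphi$ be as before. The vectors $x_k,y_k$ lie in a separable subspace $\mathcal M$ that reduces $\cV$. The kernel $\cS_0$ of $\varphi$ in $\W(\cV|_{\mathcal M})$ contains $\cS|_{\mathcal M}$. By the separable case,
\[
|\varphi(T)|\leq\kappa\,\beta(P_{\mathcal M}T|_{\mathcal M},\cS_0)\leq\kappa\,\beta(T,\cS).\qedhere
\]
\end{proof}

The next example completes the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:lower}
There is a commuting pair of isometries whose distance constant is exactly $\kappa$.
\end{thm}

\begin{proof}
Choose functions $x_1,y_1,x_2,y_2,\ldots$ of $z\in\T$ which are independent standard complex Gaussian variables for normalized Lebesgue measure. Let $(z,w)$ be the coordinates on $\T^2$, and let $L$ be the subspace of $L^2(\T^2)$ consisting of the functions of $z$ alone. For $d\geq1$, put
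\[
G_d=\operatorname{span}\{x_1,\ldots,x_d\},\qquad\cH_d=G_d\oplus wL\oplus w^2L\oplus\cdots .
\]
Let $V_1$ and $V_2$ be multiplication by $w$ and by $zw$ on the external direct sum $\cH=\bigoplus_d\cH_d$. They are commuting isometries. Put $\cS=\W(V_1,V_2)$.

Fix $d$ and $\varepsilon>0$, and define an isometry $R:G_d\to L$ by $Rx_k=y_k$. If $x\in G_d$ is a unit vector, then $x$ and $Rx$ are independent standard complex Gaussian variables. There is a function $a(z)$ with $|a|\leq1$ and $|\kappa Rx-ax|=(\kappa|Rx|-|x|)_+$. By \eqref{eq:arctan} and \eqref{eq:kappa},
\[
\|\kappa Rx-ax\|^2=\E(\kappa r'-r)_+^2=\kappa^2-\kappa\arctan\kappa=1 .
\]
Replace $a$ by a Fej\'er mean, and use the compactness of the unit sphere of $G_d$. We obtain $N\geq1$ such that, for each $x\in G_d$, some trigonometric polynomial $a=\sum_{|j|\leq N}a_jz^j$ satisfies
\begin{equation}\label{eq:fejer}
|a|\leq1,\qquad\|\kappa Rx-ax\|\leq(1+\varepsilon)\|x\| .
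\end{equation}
Put $\theta=z^Nw^{2N}$. Define $T$ by $Tx=\theta Rx\in\cH_d$ for $x\in G_d\subseteq\cH_d$, and $T=0$ on $\cH\ominus G_d$. Then $\|T\|=1$.

We first bound $\beta(T,\cS)$. Write a vector in $\cH$ as $X=x+X'$, with $x\in G_d$ and $X'\perp G_d$, and choose $a$ as in \eqref{eq:fejer}. Multiplication by $\theta a$ is the contraction $S=\sum_ja_jV_1^{N-j}V_2^{N+j}$, which belongs to $\cS$. We have
\[
(\kappa T-S)X=\theta(\kappa Rx-ax)-SX' .
\]
The first term lies in the summand $w^{2N}L$ of $\cH_d$, and the second is orthogonal to that summand. Hence $\|(\kappa T-S)X\|\leq(1+\varepsilon)\|X\|$. It follows that $\beta(T,\cS)\leq(1+\varepsilon)/\kappa$.

Now let $S\in\cS$ be arbitrary. Its restriction to $\cH_d$ commutes with $w$ and $zw$. Since $\bigcup_n\bar w^n\cH_d$ is dense in $L^2(\T^2)$, this restriction extends, with the same norm, to an operator commuting with $z$ and $w$. It is therefore multiplication by a function bounded by $\|S\|$. The functions $x_k\bar y_k$ are orthonormal, so
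\[
\Big|\frac1d\sum_{k=1}^d\langle Sx_k,\theta y_k\rangle\Big|\leq\|S\|\,\Big\|\frac1d\sum_{k=1}^dx_k\bar y_k\Big\|_1\leq\frac{\|S\|}{\sqrt d}.
\]
The same average equals $1$ when $S$ is replaced by $T$. In computing $\dist(T,\cS)$ we may assume $\|S\|\leq2$, and so $\dist(T,\cS)\geq1-2/\sqrt d$.

Thus the distance constant of $\cS$ is at least $\kappa(1-2/\sqrt d)/(1+\varepsilon)$, for all $d$ and $\varepsilon$. By Theorem \ref{thm:upper}, it equals $\kappa$.
\end{proof}

\begin{rem*}
For the unilateral shift, Theorem \ref{thm:upper} says that every weak-$*$ closed space of analytic Toeplitz operators has distance constant less than $1.634$. This replaces both the bound $13$ of \cite{KP05} for the full algebra and the bound $39$ of \cite{Dav87} for its unital subalgebras.
\end{rem*}

\end{document}
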